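\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title{Online Fisher Markets:\\ Adaptive Pricing Limits and Minimax Optimal Posted Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an online Fisher market, $n$ users with private budgets and linear utilities arrive i.i.d.\ and buy from $m$ goods at posted prices. For a planner who observes only purchases, Jalota and Ye obtained Eisenberg--Gale regret and capacity violation $O(\sqrt n)$, and $O(n^{2/5})$ for finitely many types. We determine the minimax regret of this problem, including its leading constant. With unit budgets it is $(m-1)\log(1+n/m)\pm O(m)$ for all $m$ and $n$. With budgets in $[\underline w,\bar w]$ it is $\big((m-1)\bar w+(\sqrt{\bar w}-\sqrt{\underline w})^2+o(1)\big)\log n$. A closed-form pricing rule attains these bounds for every utility distribution and never exceeds a capacity. The lower bounds hold even for planners who observe types and allocate directly. Knowing the distribution halves the leading constant. A variant of the rule has regret $O(m\bar w\log n)$ when users arrive in random order.
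\end{abstract}

\section{Introduction}

Equilibrium prices in a linear Fisher market lead users to an allocation that maximizes the budget-weighted sum of log utilities \cite{EG}. Jalota and Ye \cite{JY} asked how much of this objective is lost when users arrive one at a time and the planner learns only from their purchases. Their main result is a revealed preference algorithm with regret and constraint violation $O(\sqrt n)$ when utilities are bounded away from zero. For distributions with finite support they improve this to $O(n^{2/5})$. They leave open whether either rate can be improved, what lower bounds hold for adaptive algorithms, and what happens under random-order arrivals. We answer these three questions.

\subsection{Example}

Suppose there are two goods, all budgets equal one, and each user wants only one of the goods. Jalota and Ye use this market to show that static prices incur regret or violation $\Omega(\sqrt n)$. By the results below, the best feasible policy loses $\frac12\log n+O(1)$ if the two types are known to be equally likely. If their frequencies are unknown, it loses $\log n+O(1)$ in the worst case. Allowing arbitrary utility distributions on the two goods, and hiding the utilities from the planner, costs only a further additive constant.

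\subsection{Our Contributions}

Choose the currency so that budgets are at most one. The table compares our guarantees with those of \cite{JY} for algorithms that respect the capacities. The last column is for unit budgets and has absolute implied constants.

\begin{center}
\begin{tabular}{lll}
\hline
Setting & Jalota and Ye & This paper\\
\hline
Revealed preference, general & $O(\sqrt n\log n)$ & $(m-1)\log(1+n/m)+O(m)$\\
Revealed preference, finite support & $O(n^{2/5}\log n)$ & $(m-1)\log(1+n/m)+O(m)$\\
Known distribution & $O(\log n)$, finite support & $\frac{m-1}{2}\log(1+n/m)+O(m)$\\
Random order & open & $O(m\log n)$\\
\hline
\end{tabular}
\end{center}

The first three bounds are minimax optimal up to the additive $O(m)$. For unequal budgets we obtain the exact leading constant (Corollary~\ref{cor:minimax}). None of our upper bounds depends on the capacities or the utilities, and users may break ties as they like.

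Two observations drive the upper bounds. First, regret is controlled by the \emph{geometric} mean of the posted prices. Second, if each price is inversely proportional to the remaining stock, then controlling this geometric mean is a scalar prediction problem, one for each good. We solve that problem on every sample path, so we never have to show that prices converge.

\section{Literature Review}

The model is due to Jalota and Ye \cite{JY}, and their bounds are the best that we know of for it. Our hard instances extend their two-good example. Lemma~\ref{lem:dual} sharpens their duality bound, which involves the arithmetic mean of the prices.

For online allocation with bounded rewards, dual mirror descent has regret $O(\sqrt n)$ \cite{BLM}. Under growth and non-degeneracy conditions, Ma et al.\ \cite{Ma} obtain $O(\log n)$ by re-solving and $O(\log^2 n)$ by a first-order method. In online linear programming, Bray \cite{Bray} proves logarithmic upper and lower bounds. First-order methods there reach $O(n^{1/3})$ under quadratic growth \cite{Gao} and, in recent work of Lyu \cite{Lyu}, $O(\log n)$ under non-degeneracy with a known curvature bound. Li and Zhang \cite{LZ} obtain constant regret for finitely many types and actions. These theorems assume bounded rewards and observed requests, so they do not cover our setting. Our results also go beyond the order of growth: they need no regularity condition and identify the optimal constant. Theorem~\ref{thm:lb} shows that constant regret is impossible here even with two types.

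In online fair division, Sinclair et al.\ \cite{Sin} allocate directly to arriving agents and measure the distance to the hindsight allocation. Balseiro and Xia \cite{BX} and Yang et al.\ \cite{YKK} study the different problem in which goods arrive and agents are fixed.

Several of our ingredients have precedents. Pricing a good at money divided by supply goes back to Shapley and Shubik \cite{SS}. Rationing the remaining stock against projected demand appears in Manshadi et al.\ \cite{MNR}, and correcting prices after a single fluid solve appears in Jasin \cite{Jasin}. Our prediction problem is an instance of online density estimation in an exponential family \cite{AW}. The learning cost $\frac{m-1}2\log n$ matches the redundancy of universal coding \cite{KT}. The lower bound combines martingale multipliers, in the spirit of \cite{BSS}, with the van Trees inequality \cite{GL}. The memory of order $\min(t,n-t)$ in Section~\ref{sec:ro} parallels the schedules of \cite{Lyu,LZ}.

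\section{Model and Problem Formulation}

\subsection{Preliminaries and Individual Optimization}

There are $m$ divisible goods with capacities $c_j=nd_j>0$. User $t\in[n]$ has a budget $w_t\in(0,\bar w]$ and a nonzero utility vector $u_t\in\mathbb R^m_{\ge0}$. The planner knows $n$, $c$ and $\bar w$. We take $\bar w=1$ from now on; in other units, prices and regret are multiplied by $\bar w$. Rescaling a user's utilities changes neither her choices nor the regret, so we also take $\max_ju_{tj}=1$. Logarithms are natural.

Facing prices $p^t>0$, user $t$ buys a bundle $x_t\ge0$ that maximizes $u_t^\top x$ subject to $(p^t)^\top x\le w_t$. Ties may be broken in any way that does not depend on future arrivals. Her spending $b_{tj}=p^t_jx_{tj}$ satisfies $\sum_jb_{tj}=w_t$. Her weighted log utility is $f_t(p^t)$, where
\[
f_t(p)=w_t\log w_t+w_t\max_j\log(u_{tj}/p_j).
\]
This function is convex in $(\log p_1,\dots,\log p_m)$.

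Except in Section~\ref{sec:ro}, the pairs $(w_t,u_t)$ are i.i.d.\ from an arbitrary distribution $\D$. We write $F(p)=\E f_t(p)$ and
\[
\omega=\E w_t,\qquad \kappa(\D)=m-1+\frac{\Var(w_t)}{\omega}\le m-\omega,\qquad L=\log\Big(1+\frac{n\omega}{m}\Big).
\]
The number of users still to be served is $k_t=n-t+1$, abbreviated to $k$.

\subsection{The Offline Benchmark}

The Eisenberg--Gale optimum $U_n^*$ is the maximum of $\sum_tw_t\log(u_t^\top x_t)$ subject to $x_t\ge0$ and $\sum_tx_t\le c$. We have $u_t^\top x\le(p^\top x)\max_j(u_{tj}/p_j)$ and $w\log(y/w)\le y-w$. Hence
\begin{equation}\label{eq:weak}
w_t\log(u_t^\top x)\le f_t(p)+p^\top x-w_t\qquad\text{for all }x\ge0,\ p>0.
\end{equation}
Summing over users gives
\begin{equation}\label{eq:fluid}
\E U_n^*\le nF(p)+p^\top c-n\omega\qquad\text{for every fixed }p>0.
\end{equation}

\subsection{Policies and Performance Measures}

A \emph{revealed preference policy} chooses $p^t$ from past purchases. An \emph{allocation policy} sees the types of users $1,\dots,t$ and chooses any integrable $x_t\ge0$, possibly at random. The second class contains the first. As in \cite{JY}, regret and constraint violation are
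\[
R_n=\E\Big[U_n^*-\sum_tw_t\log(u_t^\top x_t)\Big],\qquad
V_n=\E\Big\|\Big(\sum_tx_t-c\Big)_+\Big\|_2 .
\]
A policy is \emph{feasible} if $\sum_tx_t\le c$ always holds.

\section{Adaptive Pricing Limits and Inventory Pricing}

We first bound what any policy can achieve. We then introduce the pricing rule behind all of our algorithms and analyze it for a known distribution.

\subsection{Lower Bound for All Online Algorithms}

For $\underline w\in(0,1]$, let $\kappa^*=m-1+(1-\sqrt{\underline w})^2$.

\begin{theorem}[Lower Bounds]\label{thm:lb}
(a) Let $m\ge2$ and $n\ge1$, and let all budgets equal one. Every feasible allocation policy has
\[
R_n\ge(m-1)\log(1+n/m)-27m
\]
under some distribution with $m$ types. There is also one such distribution under which every feasible allocation policy has $R_n\ge\frac{m-1}2\log(1+n/m)-3m$.

(b) Fix $d$, $\underline w$ and $0<\kappa'<\kappa^*$. There is a finite set of types, with budgets in $[\underline w,1]$ and strictly positive utilities, such that for all large $n$ every allocation policy has
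\[
R_n+\frac{4V_n}{\min_jd_j}\ge\kappa'\log n
\]
under some distribution on these types. There is also one such distribution under which every allocation policy satisfies this inequality with $\kappa'/2$ in place of $\kappa'$.
\end{theorem}

\begin{proof}[Proof sketch]
We draw the type frequencies from a prior and apply \eqref{eq:weak} with prices that form a martingale. Each price is a posterior mean times an inventory correction. Its logarithm therefore splits into a cost of learning, of order $1/t$ in round $t$, and a cost of demand fluctuations, of order $1/k_t$. Each supplies half of the bound.
\end{proof}

Appendix~\ref{app:lb} contains the full proof. Part (b) applies within the distribution class of \cite{JY}. It also shows that permitting a violation of $o(\log n)$ does not lower the leading constant.

\subsection{Inventory Pricing with a Known Distribution}

Algorithm~\ref{alg:inv} treats the goods separately, so we often omit the index $j$. It takes a forecast $\mu_t$ of the spending per user on the good. When $k\mu_t$ is large, the price is close to $k\mu_t/c_t$, the forecast revenue divided by the remaining stock. The quantity $z_t$ is then close to the spending $b_t$.

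\begin{algorithm}[h]
\caption{Inventory Pricing (one copy for each good)}\label{alg:inv}
Set $c_1=c$\;
\For{$t=1,\dots,n$}{
Choose a forecast $\mu_t>0$ and set $s_t=1/(k_t\mu_t)$\;
Post the price $p^t=1/\big(c_t(1-e^{-s_t})\big)$\;
Observe the purchase $x_t$ and set $c_{t+1}=c_t-x_t$\;
Record $z_t=g_t+y_t$, where $g_t=\mu_t\log\frac{s_t}{1-e^{-s_t}}$ and $y_t=\mu_t(k_t-1)\log\frac{c_t}{c_{t+1}}$\;
}
\end{algorithm}

\begin{lemma}[Pricing as Prediction]\label{lem:inv}
For any forecasts and any spending sequence $b_t\in[0,1]$, the stock stays positive and
\begin{equation}\label{eq:id}
\sum_{t=1}^n\log(cp^t)=\log n!+\sum_{t=1}^n\Big(\log\mu_t+\frac{z_t}{\mu_t}\Big).
\end{equation}
Moreover, $z_t\in[0,1]$ and
\begin{equation}\label{eq:gy}
0\le g_t\le\min\Big\{\frac1{2k},\sqrt{\frac{\mu_t}k}\Big\},\qquad
0\le y_t\le\Big(1-\frac1k\Big)\Big(b_t-\frac{b_t(1-b_t)}{2k\mu_t+1}\Big).
\end{equation}
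\end{lemma}

Suppose that $\D$ is known, and discard any good that is almost surely worthless. Let $p^*$ minimize $p^\top d+F(p)$. These are the expected equilibrium prices.

\begin{theorem}[Known Distribution]\label{thm:known}
With the constant forecasts $\mu_{tj}=d_jp_j^*$, Algorithm~\ref{alg:inv} is feasible and has $R_n\le\frac12\kappa(\D)L+7m$.
\end{theorem}

\begin{proof}[Proof sketch]
By convexity in log prices, the regret is at most $\sum_jd_jp_j^*\,\E\sum_t\log(p_j^t/p_j^*)$. Identity \eqref{eq:id} turns this into a sum of the $z_{tj}$, which \eqref{eq:gy} bounds.
\end{proof}

Lemma~\ref{lem:inv} and Theorem~\ref{thm:known} are proved in Appendix~\ref{app:known}. The corresponding result of \cite{JY} assumes finite support, re-solves a convex program in each round, and has users break ties as that program prescribes. Theorem~\ref{thm:known} needs none of this.

\section{Revealed Preference Algorithm and Minimax Regret}

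\subsection{Duality in Logarithmic Prices}

Let $\bar p_j=(\prod_tp_j^t)^{1/n}$. For fixed $n$, all of our algorithms keep prices in a compact subset of $(0,\infty)^m$, so the expectations below are finite.

\begin{lemma}[Geometric Mean Bound]\label{lem:dual}
Any such pricing policy has $R_n\le\E[\bar p^\top c]-n\omega$.
\end{lemma}

\begin{proof}
User $t$ is independent of $p^t$, so the policy earns $\E\sum_tF(p^t)$. By convexity this is at least $n\E F(\bar p)$. The left side of \eqref{eq:fluid} is a constant, so we may substitute $p=\bar p$ there and take expectations.
\end{proof}

\subsection{The Algorithm}

By Lemma~\ref{lem:dual}, it suffices to keep $c_j\bar p_j$ from exceeding the revenue of good $j$ by much. Algorithm~\ref{alg:rp} does so with $O(m)$ operations per user and no tuning parameter.

\begin{algorithm}[h]
\caption{Revealed Preference Inventory Pricing (one copy for each good)}\label{alg:rp}
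Set $S_0=1$\;
\For{$t=1,\dots,n$}{
Run round $t$ of Algorithm~\ref{alg:inv} with $\mu_t=S_{t-1}/t$\;
Set $S_t=S_{t-1}\exp(z_t/S_{t-1})$\;
}
\end{algorithm}

\subsection{Regret Guarantee}

\begin{theorem}[Main Result]\label{thm:main}
Algorithm~\ref{alg:rp} is feasible for every arrival sequence. There is an absolute constant $C$ such that, for all $m$, $n$, $c$ and $\D$,
\[
R_n\le(m-\omega)L+9m\qquad\text{and}\qquad R_n\le\kappa(\D)L+Cm .
\]
\end{theorem}

\begin{proof}[Proof sketch]
The update makes \eqref{eq:id} telescope, which gives $c\bar p=S_n$ exactly. On every path, $S_n$ exceeds the revenue of the good by at most $\log S_n+O(1)$. Half of this logarithm comes from the curvature of the update and half from the terms $g_t$. Lemma~\ref{lem:dual} then gives regret $mL+O(m)$. Retaining the negative second-order terms lowers the coefficient from $m$ to $\kappa(\D)$.
\end{proof}

Appendix~\ref{app:main} contains the full proof. If budgets lie in $[\underline w,1]$, then $\E[(1-w)(w-\underline w)]\ge0$, and so
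\[
\Var(w)/\omega\le1+\underline w-\omega-\underline w/\omega\le(1-\sqrt{\underline w})^2 .
\]
Thus $\kappa(\D)\le\kappa^*$, and Theorems~\ref{thm:lb}--\ref{thm:main} combine as follows.

\begin{corollary}[Minimax Regret]\label{cor:minimax}
Fix $m$ and $\underline w$, and consider all distributions with budgets in $[\underline w,1]$. The minimax regret of feasible policies is $(\kappa^*+o(1))\log n$ if the distribution is unknown, and $(\kappa^*/2+o(1))\log n$ if it is known. With unit budgets, these values are
\[
(m-1)\log(1+n/m)\pm O(m)\qquad\text{and}\qquad\tfrac{m-1}2\log(1+n/m)\pm O(m),
\]
uniformly in $m$ and $n$. All of this holds both for revealed preference policies and for allocation policies.
\end{corollary}

In the worst case, therefore, the planner gains nothing to leading order by seeing types or dictating bundles.

The proof of Theorem~\ref{thm:main} uses only three properties of the users: they spend their budgets, \eqref{eq:weak} holds, and $f_t$ is convex in log prices. The second follows whenever utilities are homogeneous of degree one. Hence the theorem also covers Cobb--Douglas utilities, where $f_t$ is affine in log prices, and CES utilities with elasticity above one, where it is a log-sum-exp function.

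\section{Feasible Pricing under Random-Order Arrivals}\label{sec:ro}

Now an adversary fixes the $n$ users, and they arrive in uniformly random order. The composition of the remaining population drifts near the end of the horizon, so the forecast must discount old observations. Put
\[
h_t=\frac{t(k_t+1)}{n+1},\qquad \rho_t=\frac{k_t-1}{k_t+1}.
\]
For each good, start from $T_1=1$ and run Algorithm~\ref{alg:inv} with
\begin{equation}\label{eq:ro}
\mu_t=T_t/h_t,\qquad S_t=T_t\exp(z_t/T_t),\qquad T_{t+1}=\rho_tS_t+1-\rho_t .
\end{equation}

\begin{theorem}[Random Order]\label{thm:ro}
The revealed preference policy \eqref{eq:ro} is feasible. For every population of $n$ users, it has $R_n\le8m(1+\log(n+1))$.
\end{theorem}

\begin{proof}[Proof sketch]
We compare $\mu_t$ with the average equilibrium spending of the users yet to arrive. This average is a martingale with increments of order $1/k_t$. A relative entropy potential shows that tracking it costs $O(\log n)$ per good.
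\end{proof}

Appendix~\ref{app:ro} contains the full proof. An i.i.d.\ sample is uniformly ordered given its multiset of types, so the first bound of Theorem~\ref{thm:lb}(a) applies here too. The order $m\log n$ is thus optimal for $m\ge2$ and large $n\ge m^2$.

\section{Conclusion and Future Work}

Posted prices that react only to purchases attain the minimax regret of stochastic online Fisher markets, including the leading constant, without overselling. Three questions remain. We have not determined the best constant for random order. Our constant is a worst case over utility distributions, and particular markets may allow a smaller one. Finally, complements such as Leontief utilities break convexity in log prices and need another argument.

\appendix

\section{Notation and Elementary Estimates}

Put $N=m/\omega\ge1$, so that $L=\log(1+n/N)$. Put $\nu=\E[w(1-w)]\le\omega$, so that
\[
\kappa(\D)=m-\omega-\nu/\omega .
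\]
Let $r=r_t=\min(t,k_t)$ and $H_n=\sum_{i\le n}1/i$. We use the bounds $L\le\log(n+1)\le H_n\le1+\log n$ and
\begin{equation}\label{eq:stirling}
\log(n!/n^n)\le-n+1+\tfrac12\log n .
\end{equation}
We also use
\begin{equation}\label{eq:sums}
\sum_{t:\,r_t\ge N}\frac1t=\sum_{t:\,r_t\ge N}\frac1{k_t}\ge L-2,\qquad
\sum_{t:\,r_t\ge N}\frac{\sqrt N}{r_t^{3/2}}\le6,\qquad
\sum_{k\ge N}\frac N{k^2}\le2 .
\end{equation}
The first bound is trivial if $n\le4N$. Otherwise the sum is at least $\log\frac{n-N}{2N}\ge L+\log\frac3{10}$. The other two follow by comparison with an integral, since each value of $r_t$ occurs at most twice.

\section{Proof of Theorem~\ref{thm:lb}}\label{app:lb}

\subsection{A Martingale Price Bound}

Take finitely many types. Each has utility $1$ for a favorite good and utility $\varepsilon\in[0,1)$ for every other good. Draw the vector $q$ of type probabilities from a prior, and then draw users i.i.d.\ from $q$. In this appendix, $R_n$, $V_n$ and all expectations are averaged over the prior. A lower bound on this average holds for some $q$.

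Let $j_t$ be the favorite good of user $t$. Let $\F_t$ be generated by the first $t$ types and the policy's independent randomness. Define
\[
a_{tj}=w_t\one\{j_t=j\},\qquad \theta_j=\E[a_{tj}\mid q],\qquad M_{tj}=\E[\theta_j\mid\F_t].
\]
Our priors will have $\theta_j>0$ and $\E|\log\theta_j|<\infty$. Given stopping times $\tau_j\le n-1$, set
\[
\xi_{tj}=\frac{a_{tj}-M_{tj}}{k_tM_{tj}},\qquad
Z_{tj}=\prod_{i\le\min(t,\tau_j)}(1+\xi_{ij}),\qquad
\lambda_{tj}=\frac{M_{tj}Z_{tj}}{d_j}>0 .
\]
Let $\psi(x)=x-1-\log x\ge0$.

\begin{lemma}\label{lem:mart}
Suppose that $\varepsilon\lambda_{tj}\le\lambda_{tj'}$ for all $t,j,j'$, and that $\|\lambda_n\|_2\le\bar\lambda$. Then every allocation policy satisfies
\begin{equation}\label{eq:lb}
R_n+\bar\lambda V_n\ge
\sum_{t,j}\E\Big[a_{tj}\,\psi\Big(\frac{\theta_j}{M_{tj}}\Big)\Big]
+\sum_{t,j}\E\Big[\one\{t\le\tau_j\}\frac{(a_{tj}-M_{tj})^2}{2(k_tM_{tj}+a_{tj})}\Big]-m .
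\end{equation}
\end{lemma}

\begin{proof}
For each good, $\E[a_t-M_t\mid\F_{t-1}]=0$ and
\[
M_tZ_t=Z_{t-1}\big(M_t+\one\{t\le\tau\}(a_t-M_t)/k\big).
\]
So $\lambda_t$ is a martingale. Since $x_t$ is $\F_t$-measurable,
\[
\E\sum_t\lambda_t^\top x_t=\E\Big[\lambda_n^\top\sum_tx_t\Big]\le\lambda_0^\top c+\bar\lambda V_n=\E\sum_tw_t+\bar\lambda V_n .
\]
At prices $\lambda_t$ the favorite good is optimal. By \eqref{eq:weak}, the policy therefore earns at most
\[
\E\sum_tw_t\log w_t-\E\sum_{t,j}a_{tj}\log\lambda_{tj}+\bar\lambda V_n .
\]

Offline, put $A_j=\sum_ta_{tj}$ and give each user $c_jw_t/A_j$ units of her favorite good $j$. This earns $\sum_tw_t\log w_t-\sum_jA_j\log(A_j/c_j)$. From $\log x\le x-1$ we get
\[
\E\Big[A_j\log\frac{A_j}{n\theta_j}\Bigm|q\Big]\le\frac{\Var(A_j\mid q)}{n\theta_j}\le1 .
\]
Subtracting the online bound from the offline value gives
\[
R_n+\bar\lambda V_n\ge\sum_{t,j}\E\big[a_{tj}\log(M_{tj}/\theta_j)\big]+\sum_{t,j}\E[a_{tj}\log Z_{tj}]-m .
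\]
The first sum equals the first sum in \eqref{eq:lb}, because $\E[\theta_j/M_{tj}\mid\F_t]=1$.

For the second, fix a good and note that $\E[\sum_{t\ge i}a_t\mid\F_i]=k_iM_i(1+\xi_i)$. Hence
\[
\sum_t\E[a_t\log Z_t]=\sum_i\E\Big[\one\{i\le\tau\}\,k_iM_i\big((1+\xi_i)\log(1+\xi_i)-\xi_i\big)\Big],
\]
where the inserted term $-\one\{i\le\tau\}k_iM_i\xi_i$ has mean zero. By Taylor's theorem, $(1+\xi)\log(1+\xi)-\xi\ge\xi^2/(2+2\xi_+)$. This gives \eqref{eq:lb}.
\end{proof}

\subsection{Proof of Part (a)}

Take $\varepsilon=0$, one unit-budget type for each good, and $\tau_j=n-1$. Here $V_n=0$ and $\lambda_n$ takes finitely many values, so Lemma~\ref{lem:mart} applies. All summands in \eqref{eq:lb} are nonnegative, so we may drop any of them.

Write $M=M_{t,j_t}$ and note that $\sum_jM_{tj}=1$. For $t<n$, round $t$ contributes to the second sum the expectation of
\begin{equation}\label{eq:second}
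\frac{1-M}{2k}+\frac{(1-M)^2}{2(kM+1)}
\ge\frac{1-M}{2k}+\frac1{2(kM+1)}-\frac{2-M}{2k}
=\frac1{2k}\Big(\frac1{M+1/k}-1\Big).
\end{equation}
If $q$ is fixed at $(1/m,\dots,1/m)$, then $M=1/m$ and this is at least $\frac{m-1}{2k}-\frac{m^2}{2k^2}$. Summing over $k\ge m$ and using \eqref{eq:sums} with $N=m$ proves the second claim.

Now draw $q=\theta$ uniformly from the simplex. Given $\F_t$, the variable $\theta_{j_t}$ has law $\mathrm{Beta}(\alpha,m+t-\alpha)$ with $\alpha=(m+t)M$. Its expected logarithm is $\Psi(\alpha)-\Psi(m+t)$, where $\Psi$ is the digamma function. By the standard bound $\Psi'(x)\ge1/x+1/(2x^2)$,
\[
\E[\psi(\theta_{j_t}/M)\mid\F_t]=\int_\alpha^{m+t}\Big(\Psi'(x)-\frac1x\Big)dx\ge\frac1{2(m+t)}\Big(\frac1M-1\Big).
\]
The posterior update gives $M\le M_{t-1,j_t}+1/t$. With $\delta=2/r$, Jensen's inequality yields
\[
\E\frac1{M+1/k}\ge\sum_j\E\frac{M_{t-1,j}}{M_{t-1,j}+\delta}\ge\sum_j\E\frac{\theta_j}{\theta_j+\delta}\ge m-2m\sqrt{m\delta}.
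\]
For the last step, $\theta_j$ has density at most $m$, so $\E\frac\delta{\theta_j+\delta}\le mx+\delta/x$ for every $x>0$.

A round with $r\ge m$ therefore contributes to the two sums together at least
\[
\Big(\frac1{2(m+t)}+\frac1{2k}\Big)\big(m-1-2m\sqrt{2m/r}\big)
\ge\frac{m-1}2\Big(\frac1t+\frac1k\Big)-4\Big(\frac mr\Big)^{3/2}.
\]
By \eqref{eq:sums}, $R_n\ge(m-1)(L-2)-24m-m$, which proves the first claim. \qed

\subsection{Proof of Part (b)}

\paragraph{The instance.}
For each good $j\ge2$, take one type with favorite $j$, budget $1$ and probability $\delta$. The remaining users favor good $1$ and have budgets in $\{\underline w,1\}$ with conditional mean $\sqrt{\underline w}$. Call this distribution $q^0$. Under it, let $a_{tj}$ have mean $\theta_j^0$ and variance $\sigma_j^2$, which is positive because $\kappa^*>0$.

As $\delta\to0$, the ratio $\sigma_j^2/\theta_j^0$ tends to $1$ for $j\ge2$ and to $(1-\sqrt{\underline w})^2$ for $j=1$. Fix $\delta>0$ such that $\kappa^0:=\sum_j\sigma_j^2/\theta_j^0>\kappa'$.

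Let $\eta>0$ be small. Constants in $O(\cdot)$ below depend only on $q^0$. The prior is either the point mass at $q^0$ or a density on the simplex. In the second case, the density is the square of a smooth function supported in $\{q:|q_i/q_i^0-1|\le\eta\text{ for all }i\}$. In both cases, $\theta_j$ and $M_{tj}$ lie in $[(1-\eta)\theta_j^0,(1+\eta)\theta_j^0]$.

Put $K=\lceil\eta^{-2}\rceil$. Let $\tau_j$ be the first time that $|Z_{tj}-1|>1/2$, capped at $n-K$. Up to that time $|\xi_{tj}|=O(\eta^2)$, so $Z_{tj}\in[1/4,2]$ throughout. Hence
\[
\theta_j^0/(8d_j)\le\lambda_{tj}\le4\theta_j^0/d_j .
\]
Lemma~\ref{lem:mart} thus applies with $\bar\lambda=4/\min_jd_j$ and some $\varepsilon>0$ that does not depend on $n$. We now fix a good and omit its index.

\paragraph{The second sum.}
The martingale $X_t=M_t(Z_t-1)$ has increments
\[
(Z_{t-1}-1)(M_t-M_{t-1})+\one\{t\le\tau\}Z_{t-1}(a_t-M_t)/k .
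\]
Therefore $\E X_n^2\le2\E(M_n-M_0)^2+8\sum_{k>K}k^{-2}=O(\eta^2)$. If $\tau<n-K$ then $|X_n|\ge\theta^0/4$, so this event has probability $O(\eta^2)$.

For $k>K$ we have $kM_t+a_t\le(1+O(\eta))k\theta^0$ and $\E[(a_t-M_t)^2\mid\F_{t-1}]=\sigma^2+O(\eta)$. So, under either prior, the second sum in \eqref{eq:lb} is at least
\[
\big(\kappa^0/2-O(\eta)\big)\sum_{K<k\le n}1/k .
\]
Taking the point mass and a small $\eta$ proves the claim for a fixed distribution.

\paragraph{The first sum.}
Use the smooth prior. Let $\tilde a_i$ be the value of $a_t$ for type $i$, and put $v_i=q_i^0(\tilde a_i-\theta^0)$. Then $v$ is tangent to the simplex and $\partial_v\theta=\sigma^2$. One observation has Fisher information $\sum_iv_i^2/q_i\le\sigma^2/(1-\eta)$ in direction $v$. The prior has some finite information $J$ in that direction.

Let $P$ be the joint density of $q$ and the first $t-1$ types, and let $\hat\theta$ be any function of these types. Integration by parts gives $\E[(\hat\theta-\theta)\,\partial_v\log P]=\sigma^2$. Cauchy--Schwarz then gives the van Trees bound
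\[
\E(\hat\theta-\theta)^2\ge\frac{\sigma^4}{t\sigma^2/(1-\eta)+J}.
\]
If user $t$ has type $i$, then $M_t$ equals some function $\hat\theta_i$ of the first $t-1$ types. Consequently
\[
\E[a_t(\theta-M_t)^2]=\sum_i\tilde a_i\,\E[q_i(\theta-\hat\theta_i)^2]\ge\frac{(1-\eta)\theta^0\sigma^4}{t\sigma^2/(1-\eta)+J}.
\]
Also $\psi(\theta/M_t)\ge(1-O(\eta))(\theta-M_t)^2/(2(\theta^0)^2)$. Summing over rounds and goods, the first sum in \eqref{eq:lb} is at least $(\kappa^0/2-O(\eta))\log n$ minus a constant independent of $n$. Add the two sums, fix $\eta$ small enough, and take $n$ large. \qed

\section{Proofs of Lemma~\ref{lem:inv} and Theorem~\ref{thm:known}}\label{app:known}

\subsection{Proof of Lemma~\ref{lem:inv}}

Since $x_t=b_t/p^t$, we have $c_{t+1}=c_t(1-b_t+b_te^{-s_t})>0$. Next,
\[
\log(cp^t)=\log(k_t\mu_t)+\log\frac{s_t}{1-e^{-s_t}}+\sum_{i<t}\log\frac{c_i}{c_{i+1}}.
\]
In the sum over $t$, the term $\log(c_i/c_{i+1})$ appears $k_i-1$ times. This gives \eqref{eq:id}.

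The bounds on $g_t$ follow from $1\le s/(1-e^{-s})\le\min\{e^{s/2},1+s\}$ and $\log(1+s)\le\sqrt s$.

For $y_t$, let $\Lambda(s)=\log(1-b+be^{-s})\le0$. Then $\Lambda(0)=0$, $\Lambda'(0)=-b$, and
\[
\Lambda''(s)=\frac{b(1-b)e^{-s}}{(1-b+be^{-s})^2}\ge b(1-b)e^{-s}.
\]
Integrating twice and using $e^{-s}\ge(2-s)/(2+s)$, we get
\[
-\Lambda(s)\le bs-b(1-b)(e^{-s}-1+s)\le bs-b(1-b)\frac{s^2}{2+s}.
\]
Multiplying by $\mu_t(k-1)=(1-1/k)/s_t$ gives the bound on $y_t$. Finally, $z_t\le\frac1{2k}+1-\frac1k\le1$. \qed

\subsection{Proof of Theorem~\ref{thm:known}}

View $p^\top d+F(p)$ as a finite convex function of the log prices. It tends to infinity when the largest log price does, because the first term grows exponentially and $F$ falls at most linearly. It also tends to infinity when prices stay bounded and some $p_j\to0$, because good $j$ is valued with positive probability. So a minimizer $p^*>0$ exists.

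Put $\mu_j=d_jp_j^*$. The optimality condition says that
\[
F(p)\ge F(p^*)-\sum_j\mu_j\log(p_j/p_j^*)\qquad\text{for all }p>0 .
\]
Since $F(e^xp)=F(p)-x\omega$ for all real $x$, it follows that $\sum_j\mu_j=\omega$. Now \eqref{eq:fluid} at $p^*$ and \eqref{eq:id} give
\[
R_n\le\sum_j\mu_j\,\E\sum_t\log\frac{p_j^t}{p_j^*}=\omega\log\frac{n!}{n^n}+\E\sum_{t,j}(g_{tj}+y_{tj}).
\]

By \eqref{eq:gy}, $\sum_jg_{tj}\le\min\{\sqrt{m\omega/k},\,m/(2k)\}$. Splitting the rounds at $k=N$ gives
\[
\sum_{t,j}g_{tj}\le2m+\tfrac m2(1+L).
\]
Since $\mu_j\le\omega$ and $\sum_jb_{tj}(1-b_{tj})\ge w_t(1-w_t)$, we also have
\[
\E\sum_jy_{tj}\le\omega-\frac\omega k-\Big(1-\frac1k\Big)\frac\nu{2k\omega+1}.
\]
The last subtracted term is nonnegative, and for $k\ge N$ it is at least $\frac\nu{2\omega k}-\frac N{k^2}$. By \eqref{eq:stirling} and \eqref{eq:sums},
\[
R_n\le\omega\big(1+\tfrac12\log n-H_n\big)+\frac m2L+\frac{5m}2-\frac\nu{2\omega}L+3
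\le\frac{\kappa(\D)}2L+7m. \qquad\qed
\]

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Feasibility is part of Lemma~\ref{lem:inv}. We first bound the prices of one good on every path, then sum over goods, and finally sharpen the coefficient.

\subsection{A Pathwise Bound for One Good}

The sequence $S_t$ is nondecreasing and at least one. Define
\[
\gamma_t=y_t-\frac{z_t(1-z_t)}{2S_{t-1}}\le\Big(1-\frac1k\Big)b_t .
\]

\begin{lemma}\label{lem:path}
For every spending sequence in $[0,1]$, Algorithm~\ref{alg:rp} satisfies $c\bar p=S_n$ and
\[
S_t\le\sum_{i\le t}b_i+5\sqrt{S_t}\quad(t\le n),\qquad
S_n\le\log S_n+2+\pi+\sum_{t\le n}\gamma_t .
\]
\end{lemma}

\begin{proof}
The update gives $\log\mu_t+z_t/\mu_t=t\log S_t-(t-1)\log S_{t-1}-\log t$. So \eqref{eq:id} telescopes to $\sum_t\log(cp^t)=n\log S_n$, which is the first claim.

Put $v=z_t/S_{t-1}=\log(S_t/S_{t-1})\in[0,1]$. On this interval, $e^v\le1+v+v^2/2+v^3/4$ and $1-e^{-v}\ge v/2$. Hence
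\begin{align*}
S_t-S_{t-1}&\le z_t+\frac{z_t^2}{2S_{t-1}}+\frac v{4S_{t-1}}\\
&\le g_t+\gamma_t+\frac12\log\frac{S_t}{S_{t-1}}+\frac12\Big(\frac1{S_{t-1}}-\frac1{S_t}\Big).
\end{align*}
Summing gives
\begin{equation}\label{eq:S}
S_t\le\frac32+\frac12\log S_t+\sum_{i\le t}(g_i+\gamma_i).
\end{equation}

By \eqref{eq:gy}, $g_i\le\sqrt{S_t/(ik_i)}$ for $i\le t$. For any real $0<K\le n$,
\begin{equation}\label{eq:arcsin}
\sum_{i:\,k_i\le K}\frac1{\sqrt{ik_i}}\le\int_0^K\frac{dx}{\sqrt{x(n-x)}}=2\arcsin\sqrt{K/n}\le\pi\sqrt{K/n}.
\end{equation}
Taking $K=n$ gives $\sum_{i\le t}g_i\le\pi\sqrt{S_t}$. Since $\frac32+\frac12\log S\le\frac32\sqrt S$ for $S\ge1$, the second claim follows from \eqref{eq:S}.

For the third claim, take $K=n/S_n$. By \eqref{eq:arcsin}, the $g_i$ with $k_i\le K$ sum to at most $\pi$. The others sum to at most $\sum_{K<k\le n}\frac1{2k}\le\frac12(1+\log S_n)$. Substitute these bounds in \eqref{eq:S} with $t=n$.
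\end{proof}

\subsection{The First Regret Bound}

Let $\Sigma_t=\sum_jS_{tj}$, $W_t=\sum_{i\le t}w_i$ and $\Gamma_t=\sum_j\gamma_{tj}$. Lemma~\ref{lem:path} and Cauchy--Schwarz give $\Sigma_t\le W_t+5\sqrt{m\Sigma_t}$, and so
\begin{equation}\label{eq:Sigma}
\Sigma_t\le\big(\sqrt{W_t}+5\sqrt m\big)^2 .
\end{equation}
In particular, $\E\Sigma_n\le m(\sqrt{n/N}+5)^2\le26m(1+n/N)$. By concavity, $\E\sum_j\log S_{nj}\le m(L+\log26)$. Since $\log26+2+\pi<9$, Lemmas~\ref{lem:dual} and~\ref{lem:path} yield
\begin{equation}\label{eq:master}
R_n\le\E\Sigma_n-n\omega\le mL+9m+\sum_t(\E\Gamma_t-\omega).
\end{equation}
In every round $\E\Gamma_t\le\omega-\omega/k_t$. As $H_n\ge L$, the first bound follows.

\subsection{The Sharp Coefficient}

Fix a round with $r=\min(t,k)\ge N$ and write $w=w_t$. Define
\[
A=\max\{\Sigma_{t-1},\omega t\}\ge1,\qquad Q=\frac A{\omega t}\ge1,\qquad
G=\Big(1-\frac1k\Big)\frac{w(1-w)}{2k\omega Q+1}.
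\]
The variable $Q$ is independent of $w$. By \eqref{eq:Sigma} and $\Var(W_t)\le\omega t$,
\begin{equation}\label{eq:Q}
\E Q-1\le\frac{\E(W_t-\omega t)_++10\sqrt{m\omega t}+25m}{\omega t}\le36\sqrt{N/t}.
\end{equation}

Every forecast in round $t$ is at most $\omega Q$. So \eqref{eq:gy} gives $Y:=\sum_jy_{tj}\le w-w/k-G$. The map $x\mapsto x(1-x)$ is $1$-Lipschitz on $[0,1]$, and $y_{tj}\le w$. Hence
\[
z_{tj}(1-z_{tj})\ge y_{tj}(1-w)-\frac1{2k}.
\]
In the definition of $\gamma_{tj}$, first replace $S_{t-1,j}$ by the larger number $A$, and then apply this inequality. We obtain
\begin{align*}
\Gamma_t&\le Y\Big(1-\frac{1-w}{2A}\Big)+\frac m{4kA}\\
&\le w-\frac wk-G-\frac{w(1-w)}{2A}+\frac{w/k+G+m/(2k)}{2A}.
\end{align*}
Because $G\le w/(2k\omega)$ and $A\ge\omega t$, the last fraction has mean at most $N/(kt)$. Using $1/x\ge2-x$, independence and \eqref{eq:Q},
\[
\E\frac{w(1-w)}{2A}\ge\frac\nu{2\omega t}\Big(1-36\sqrt{N/t}\Big),\qquad
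\E G\ge\frac\nu{2\omega k}\Big(1-36\sqrt{N/t}-\frac1{2k\omega}-\frac1k\Big).
\]
Since $\nu\le\omega$ and $1\le1/\omega\le N\le r$, it follows that
\[
\E\Gamma_t-\omega\le-\frac\omega k-\frac\nu{2\omega}\Big(\frac1t+\frac1k\Big)+\frac{40\sqrt N}{r^{3/2}}.
\]
Use this in \eqref{eq:master} for the rounds with $r\ge N$, and use $\E\Gamma_t-\omega\le-\omega/k$ for the others. By \eqref{eq:sums},
\[
R_n\le\Big(m-\omega-\frac\nu\omega\Big)L+9m+242\le\kappa(\D)L+251m. \qquad\qed
\]

\section{Proof of Theorem~\ref{thm:ro}}\label{app:ro}

Feasibility follows from Lemma~\ref{lem:inv}. Discard the goods that no user values, since they are never bought. The fixed population has an equilibrium with prices $p^*>0$ that sells every good and attains $U_n^*$ \cite{EG}. Let $b_{tj}^*$ be the equilibrium spending on good $j$ of the user who arrives at time $t$. She spends only on goods that maximize $u_{tj}/p_j^*$, so $f_t(p)\ge f_t(p^*)-\sum_jb_{tj}^*\log(p_j/p_j^*)$. Therefore
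\[
R_n\le\sum_j\mathcal R_j,\qquad \mathcal R_j=\E\sum_tb_{tj}^*\log(p_j^t/p_j^*).
\]
Fix a good and omit its index. Let $\F_t$ be the history through round $t$, including the identities of the users. We use the convention $0\log0=0$.

\paragraph{The comparison martingale.}
Let $\beta_t=\frac1{n-t}\sum_{i>t}b_i^*$ for $0\le t<n$, and let $\beta_n=\beta_{n-1}$. Then $\beta_t$ is a martingale, $\E[b_t^*\mid\F_{t-1}]=\beta_{t-1}$ and $n\beta_0=cp^*$. Put
\[
\Delta_t=\E[\beta_t\log\beta_t-\beta_{t-1}\log\beta_{t-1}]\ge0 .
\]
For $t<n$ we have $\beta_t-\beta_{t-1}=(\beta_{t-1}-b_t^*)/(k-1)$, so $\Var(\beta_t\mid\F_{t-1})\le\beta_{t-1}/(k-1)^2$. By $\log x\le x-1$, this gives $\Delta_t\le(k-1)^{-2}$. Also $\Delta_n=0$. Hence
\begin{equation}\label{eq:Delta}
\sum_t\E[\beta_t\log\beta_t]-n\beta_0\log\beta_0=\sum_tk_t\Delta_t\le H_n+2 .
\end{equation}

The price $p^t$ is $\F_{t-1}$-measurable, so $\E\sum_tb_t^*\log(cp^t)=\E[\beta_n\sum_t\log(cp^t)]$. Apply \eqref{eq:id} and condition its $t$th term on $\F_t$. With $\ell_t=\beta_t\log(\mu_t/\beta_t)+\beta_tz_t/\mu_t$, we get
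\begin{equation}\label{eq:Rj}
\mathcal R=\beta_0\log\frac{n!}{n^n}+\sum_tk_t\Delta_t+\sum_t\E\ell_t .
\end{equation}

\paragraph{The potential.}
Let $\Phi(a,S)=S-a+a\log(a/S)$. This function is nonnegative and jointly convex, and $\Phi(0,1)=1$. The definitions give
\[
h_1=h_{n+1}=1,\qquad 0\le h_t-1\le k_t,\qquad h_{t+1}-1=\rho_th_t .
\]
By \eqref{eq:ro},
\begin{align*}
\Phi(h_t\beta_t,S_t)-\Phi((h_t-1)\beta_t,T_t)
&=S_t-T_t-\ell_t+\beta_t\Big((h_t-1)\log\frac{h_t}{h_t-1}-1\Big)\\
&\le S_t-T_t-\ell_t .
\end{align*}
Put $P_t=\E\Phi((h_t-1)\beta_{t-1},T_t)$, so that $P_1=P_{n+1}=1$. Since $T_t$ is $\F_{t-1}$-measurable,
\[
\E\Phi((h_t-1)\beta_t,T_t)=P_t+(h_t-1)\Delta_t .
\]
Convexity and nonnegativity give $P_{t+1}\le\E\Phi(h_t\beta_t,S_t)+1-\rho_t$. Combining these three relations and summing,
\begin{equation}\label{eq:ell}
\sum_t\E\ell_t\le\E\sum_t(S_t-T_t)+\sum_tk_t\Delta_t+\sum_t(1-\rho_t).
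\end{equation}

\paragraph{Final regret bound.}
The last sum in \eqref{eq:ell} is $\sum_{k\le n}2/(k+1)\le2\log(n+1)$. Since $T_t\ge1$ and $z_t\le1$,
\[
S_t-T_t\le z_t+z_t/T_t=z_t+\log(S_t/T_t)\le2 .
\]
Also $\rho_tS_t\le T_{t+1}\le S_t$. Thus $S_n\le2n+1$, and
\[
\sum_t\log\frac{S_t}{T_t}\le\log S_n+\sum_{t<n}\log\frac1{\rho_t}\le\log\frac{(2n+1)n(n+1)}2\le3\log(n+1).
\]
By \eqref{eq:gy}, $\sum_tz_t\le\sum_tb_t+H_n/2$. So \eqref{eq:Delta}--\eqref{eq:ell} give
\[
\mathcal R\le\beta_0\log\frac{n!}{n^n}+\E\sum_tb_t+\frac52H_n+5\log(n+1)+4 .
\]
Finally, sum over the goods. Both $n\sum_j\beta_{0j}$ and $\sum_{t,j}b_{tj}$ equal the total budget, which is at most $n$. By \eqref{eq:stirling},
\[
R_n\le1+\tfrac12\log n+m\big(\tfrac{15}2\log(n+1)+\tfrac{13}2\big)\le8m\big(1+\log(n+1)\big). \qquad\qed
\]

\end{document}
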